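\documentclass[11pt]{article}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage{lmodern}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{microtype}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\re}{\operatorname{Re}}

\title{Bourgain's $\Lambda(p)$ selection theorem: the sharp upper tail}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
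Choose $m$ functions uniformly at random from $N$ orthogonal functions
bounded by one. We prove that, for every $p>2$ and every $k\le m$, their
$\Lambda(p)$ constant exceeds
\[
  k^{\frac12-\frac1p}+C\bigl(\sqrt p+\sqrt m\,N^{-\frac1p}\bigr)
\]
with probability at most $\binom mk/\binom Nk$, where $C$ is absolute.
For a suitable system of characters the value $k^{\frac12-\frac1p}$ is
reached with at least this probability, and for the trigonometric system
no subset improves on the order of the second term when $p\le m$.
In particular, the best constant for which Bourgain's theorem holds with
failure probability $N^{-A}$ is
$(\frac{Ap}{p-2})^{\frac12-\frac1p}+O(\sqrt p)$, and it is at least a
multiple of $\sqrt p$. This sharpens a recent theorem of Burstein,
Iosevich, and Krause. The proof shows that a large deviation is carried by
$O(k)$ indices, and controls those indices by the Hausdorff--Young
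inequality. It also applies to Bessel systems bounded in $L^q$, $q>p$.
\end{abstract}

\section{Introduction}

Consider complex-valued functions $\phi_1,\ldots,\phi_N$ on a probability
space $(X,\mu)$, and write $\|\cdot\|_p$ for the norm of $L^p(X,\mu)$.
For a subset $T$ of $[N]=\{1,\ldots,N\}$, put
\[
  \cB(T)=\left\{\sum_{i\in T}a_i\phi_i:\
       a_i\in\mathbb C,\ \sum_{i\in T}|a_i|^2\le1\right\},
  \qquad
  K_p(T)=\sup_{f\in\cB(T)}\|f\|_p.
\]
We call $(\phi_i)$ a \emph{bounded orthogonal system} if the functions are
pairwise orthogonal and $\|\phi_i\|_\infty\le1$ for all $i$. For such a
system and $p>2$, interpolation gives $K_p(T)\le|T|^{\frac12-\frac1p}$,
with equality when $T$ indexes a finite group of characters.
Bourgain \cite{Bourgain} proved that a typical set of about $N^{\frac2p}$
indices behaves far better: its constant is bounded in terms of $p$ alone.

We ask how large this bound must be, and how likely it is to fail.
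Throughout the paper, $S$ is a uniformly random $m$-element subset of
$[N]$. One way for $K_p(S)$ to be large is that $S$ contains a given bad
set of $k$ indices. This has probability
\begin{equation}\label{eq:pi}
  \pi_k=\binom mk\Big/\binom Nk,
  \qquad\text{and}\qquad
  \left(\frac{m}{eN}\right)^k\le\pi_k\le\left(\frac mN\right)^k.
\end{equation}
Our main result says that this simple event determines the worst possible
upper tail, up to an additive shift that does not depend on $k$.

\begin{theorem}[Sharp upper tail]\label{thm:main}
There is an absolute constant $C$ with the following property. Let
$2<p<\infty$, and let $1\le k\le m\le N$ be integers. For every bounded
orthogonal system of $N$ functions,
\begin{equation}\label{eq:main}
  \PP\left(K_p(S)>k^{\frac12-\frac1p}
       +C\bigl(\sqrt p+\sqrt m\,N^{-\frac1p}\bigr)\right)\le\pi_k.
\end{equation}
Conversely, there is a system of $N$ distinct characters of a finite cyclic
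group for which
\begin{equation}\label{eq:converse}
  \PP\left(K_p(S)\ge k^{\frac12-\frac1p}\right)\ge\pi_k.
\end{equation}
\end{theorem}

The leading term and the probability are the same in \eqref{eq:main} and
\eqref{eq:converse}. The shift has the right order as well: for the
trigonometric system, \emph{every} set of size $m\ge p$ has constant at
least a fixed multiple of $\sqrt p+\sqrt m\,N^{-\frac1p}$; see
Subsection~\ref{sec:fourier}. We do not determine the best value of $C$.

Rounding $t^{\frac{2p}{p-2}}$ up to an integer and enlarging $C$ turns
\eqref{eq:main} into
\begin{equation}\label{eq:tail}
  \PP\left(K_p(S)>t+C\bigl(\sqrt p+\sqrt m\,N^{-\frac1p}\bigr)\right)
  \le\left(\frac mN\right)^{t^{2p/(p-2)}}\qquad(t>0);
\end{equation}
if that integer exceeds $m$, the event is empty.

\subsection{Failure probabilities and earlier results}

The closest earlier result is due to Burstein, Iosevich, and Krause
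\cite[Theorem 1.1 and Corollary 1.2]{BIK}. For
$m=\lceil N^{\frac2p}\rceil$ and $A>0$, they show that $K_p(S)$ is bounded
in terms of $p$ and $A$ outside an event of probability $N^{-A}$. They also
explain how to extract polynomial failure bounds from Talagrand's method
\cite[Section 19.3]{TalagrandBook}. The dependence of the constant on $p$
and $A$ is not made explicit there. Theorem~\ref{thm:main} determines it.

\begin{corollary}[The optimal constant for polynomial failure]
\label{cor:poly}
For $p>2$ and $A>0$, let $C_{p,A}$ be the least number such that
$\PP(K_p(S)>C_{p,A})\le N^{-A}$ for every $N\ge2$ and every bounded
orthogonal system, where $m=\lceil N^{\frac2p}\rceil$. Then
\[
  \max\left\{\left(\frac{Ap}{p-2}\right)^{\frac12-\frac1p}-1,\
        \frac{\sqrt p}{15}\right\}
  \le C_{p,A}\le
  \left(\frac{Ap}{p-2}\right)^{\frac12-\frac1p}+C\sqrt p.
\]
\end{corollary}

Thus $C_{p,A}$ is comparable to $\sqrt p+A^{\frac12-\frac1p}$, with
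absolute constants. In particular, it stays bounded as $p$ decreases to
$2$. For the same cardinality and fixed $p$, the estimates \eqref{eq:pi},
\eqref{eq:converse}, and \eqref{eq:tail} also give the large deviation
rate: if $t\to\infty$ and $t^{\frac{2p}{p-2}}\le\frac m2$, then
\[
  \sup\,\PP\bigl(K_p(S)>t\bigr)
  =N^{-\left(1-\frac2p+o(1)\right)t^{2p/(p-2)}},
\]
the supremum being over bounded orthogonal systems.

The hypotheses can be weakened without losing precision. Call $(\phi_i)$ a
\emph{Bessel system} if $\|f\|_2\le1$ for all $f\in\cB([N])$. Orthogonal
functions of $L^2$ norm at most one form such a system.

\begin{theorem}[Bessel systems bounded in $L^q$]\label{thm:general}
Let $2<p<q\le\infty$, and put $s=\frac{p(q-2)}{q-p}$, with $s=p$ when
$q=\infty$. Let $\phi_1,\ldots,\phi_N$ be a Bessel system with
$\|\phi_i\|_q\le1$ for all $i$. Then, for all integers $1\le k\le m\le N$,
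\[
  \PP\left(K_p(S)>k^{\frac12-\frac1s}
       +C\bigl(\sqrt p+\sqrt m\,N^{-\frac1s}\bigr)\right)\le\pi_k,
\]
where $C$ is absolute.
\end{theorem}

The case $q=\infty$ contains \eqref{eq:main}. The case $q<\infty$ sharpens
\cite[Theorem 4.2]{BIK}, and is discussed in Subsection~\ref{sec:lq}.

\subsection{The connection with \texorpdfstring{$\Lambda(p)$}{Lambda(p)} sets}

When the $\phi_i$ are exponentials $e^{2\pi\mathrm i nx}$ on the circle,
$K_p(T)$ is the $\Lambda(p)$ constant of a finite set of frequencies, in
the sense of Rudin \cite{Rudin}. Rudin showed that the constant of an
infinite set grows at least like $\sqrt p$. Bourgain's theorem produced
$\Lambda(p)$ sets that are not $\Lambda(q)$ for any $q>p$; see \cite{JLOV}
for an account of his proof, and \cite{Talagrand} for a proof by majorizing
measures. Corollary~\ref{cor:fourier} below shows that one random
$m$-element subset of $[N]$ has the smallest possible $\Lambda(p)$
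constant, up to an absolute factor, for all $p>2$ at once.
Theorem~\ref{thm:individual} identifies the asymptotic upper quantiles for
this particular system.

\subsection{Sources of the method}

The greedy argument of Subsection~\ref{sec:greedy}, and its use with two
values of an exponential parameter, come from \cite{BIK}. Their authors
have since applied related arguments to restricted isometries and to the
comparison of $L^1$ and $L^2$ norms \cite{BIK2,BIK3}. Splitting a selected
sum into an $L^r$ part and a small $L^2$ part goes back to Talagrand
\cite{Talagrand,TalagrandBook}. The deletion inequality of
Subsection~\ref{sec:deletion} is a case of his concentration inequality for
the two-point space \cite[Section 2.3]{TalagrandConc}. The random
approximation in Subsection~\ref{sec:net} is Maurey's empirical method
\cite{Pisier}. Finally, the idea that an upper tail is caused by a small
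set of coordinates is familiar from counting problems in random structures
\cite{JR,HMS}.

What we add is a localization of the deviations of $K_p(S)$ to $O(k)$
indices, and an estimate for those indices that loses no constant factor.

\subsection{Notation and the structure of the proof}

We write $\langle g,f\rangle=\int g\overline f\,d\mu$, and $p'$ for the
exponent conjugate to $p$. The letter $C$ denotes an absolute constant,
which may change from line to line. We put $\ell=\log(eN)$ and
$\Omega=\{\pm1,\pm\mathrm i\}$. Under $\PP_\rho$, the random set
$W\subset[N]$ contains each index independently with probability $\rho$.
By duality, a Bessel system satisfies
$\sum_i|\langle g,\phi_i\rangle|^2\le\|g\|_2^2$, and
\begin{equation}\label{eq:dual}
  K_p(T)^2=\sup_{\|g\|_{p'}\le1}\sum_{i\in T}|\langle g,\phi_i\rangle|^2,
  \qquad\text{so}\qquad
  K_p(T\cup T')^2\le K_p(T)^2+K_p(T')^2.
\end{equation}

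Section~\ref{sec:estimates} contains three estimates, which are combined in
Section~\ref{sec:proof}. To describe the combination, let $t$ be the
leading term in Theorem~\ref{thm:general}, and let $\sqrt B$ be the order
of the shift; the main case is $t^2\ge 7B$. We first show that deleting at
most $9k$ indices leaves a set whose squared constant is $O(t\sqrt B)$. We
then show that every subset of at most $9k$ selected indices has squared
constant at most $t^2+O(t\sqrt B)$. Adding these bounds by \eqref{eq:dual}
and taking a square root gives $t+O(\sqrt B)$. Both steps are carried out
for independent selection, at a density chosen so that returning to $S$
produces the probability $\pi_k$.

\section{Uniform estimates for random restrictions}\label{sec:estimates}

In this section $N\ge2$. The first lemma describes a random set after a few
of its elements have been removed.

\begin{lemma}\label{lem:split}
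Let $2<r<\infty$, and let $(\phi_i)$ be a Bessel system with
$\|\phi_i\|_r\le1$. Let $0<\rho<\tau<1$, $0<\lambda\le\ell$, and $u>0$.
With $\PP_\rho$-probability at least $1-2e^{-u}$, there is $T\subset W$
with $|T|\le u/\log(\tau/\rho)$ such that every $f\in\cB(W\setminus T)$ can
be written as
\begin{equation}\label{eq:split}
  f=f_1+f_2,\qquad
  \|f_1\|_r^2\le\frac{Cr\ell}{\lambda},\qquad
  \|f_2\|_2^2\le C\tau e^\lambda.
\end{equation}
\end{lemma}

The second reduces the supremum in \eqref{eq:dual} to a finite maximum,
with an additive error.

\begin{lemma}\label{lem:net}
Let $2<p<\infty$, suppose that $\|\phi_i\|_p\le1$ for all $i$, and let
$n\ge1$ be an integer. There is a subset $\cG$ of the unit ball of
$L^{p'}$, with $|\cG|\le(4N)^n$, such that every $T\subset[N]$ satisfies
\[
  K_p(T)^2\le\max_{g\in\cG}\sum_{i\in T}|\langle g,\phi_i\rangle|^2
       +\frac{8p|T|}{n}.
\]
\end{lemma}

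The third will be applied to the squared coefficients of a single test
function.

\begin{lemma}\label{lem:chernoff}
Let $s>2$, $\beta=\frac2s$, and $\alpha=1-\beta$. Let $\rho=e^{-L}$ with
$L\ge15s$. Suppose that $x_1,\ldots,x_N\ge0$ and
$\sum_ix_i^{s/2}\le k$. For every $w>0$, with $\PP_\rho$-probability at
least $1-e^{-w}$,
\[
  \sum_{i\in W,\ x_i\ge\rho^{1/s}}x_i
  \le\beta k+\frac{\alpha w}{L}+\rho^{\frac1s}k.
\]
\end{lemma}

When $w=kL$, the first two terms on the right add up to exactly $k$. This
is the origin of the coefficient one in Theorem~\ref{thm:main}.

\subsection{The smoothness inequality}

For $2<r<\infty$, put $G_r(v)=\|v\|_r^{2-r}|v|^{r-2}v$, with $G_r(0)=0$.
Then $\|G_r(v)\|_{r'}=\|v\|_r$ and $\langle G_r(v),v\rangle=\|v\|_r^2$.
We use the classical inequality
\begin{equation}\label{eq:smooth}
  \|v+h\|_r^2\le\|v\|_r^2+2\re\langle G_r(v),h\rangle+(r-1)\|h\|_r^2
  \qquad(v,h\in L^r).
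\end{equation}
It follows from Taylor's formula, since H\"older's inequality bounds the
second derivative of $t\mapsto\|v+th\|_r^2$ by $2(r-1)\|h\|_r^2$; the
computation for complex functions is written out in
\cite[Lemma 2.2]{BIK}. Applying \eqref{eq:smooth} to the pairs $(v,v'-v)$
and $(v',v-v')$ and adding, we also get
\begin{equation}\label{eq:monotone}
  \re\langle G_r(v)-G_r(v'),v-v'\rangle\le(r-1)\|v-v'\|_r^2.
\end{equation}

\subsection{The greedy estimate}\label{sec:greedy}

Assume the hypotheses of Lemma~\ref{lem:split}. We first show that, with
$\PP_\tau$-probability at least $\frac12$,
\begin{equation}\label{eq:greedy}
  \sum_{i\in W}|\langle g,\phi_i\rangle|^2
  \le C\left(\frac{r\ell}{\lambda}\|g\|_{r'}^2
       +\tau e^\lambda\|g\|_2^2\right)
  \qquad\text{for all }g\in L^2.
\end{equation}
This is a version of \cite[Lemma 2.1]{BIK} for independent selection. We
recall their argument because we need the linear dependence on $r$.

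Let $J=\lceil\log_2N\rceil$ and $\varepsilon_j=2^{-j}$ for $j\in[J]$. A
\emph{step} is one of the at most $4N^2$ functions
$\frac{\varepsilon_j}{2r}\omega\phi_i$, where $\omega\in\Omega$. For a sum
$v$ of $n\ge0$ steps and $j\in[J]$, put
\[
  I(v,j)=\{i\in[N]:|\langle G_r(v),\phi_i\rangle|>2\varepsilon_j\}.
\]
For any fixed $I\subset[N]$, we have
$\EE_\tau e^{\lambda|W\cap I|}\le\exp(\tau\lambda e^\lambda|I|)$, because
$e^\lambda-1\le\lambda e^\lambda$. Since $\log(8N^2)\le3\ell$, Markov's
inequality shows that
\begin{equation}\label{eq:count}
  |W\cap I(v,j)|\le\tau e^\lambda|I(v,j)|+\frac{3(n+1)\ell}{\lambda}
\end{equation}
fails with probability at most $(8N^2)^{-n-1}$. As
$J\sum_{n\ge0}(4N^2)^n(8N^2)^{-n-1}\le\frac12$, with probability at least
$\frac12$ the estimate \eqref{eq:count} holds for all $n$, $v$, and $j$.
Fix such a set $W$.

Let $g\in L^2$ with $\|g\|_{r'}=1$, and put $z_i=\langle g,\phi_i\rangle$,
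so that $|z_i|\le1$. The functional $P(v)=\|v\|_r^2-2\re\langle g,v\rangle$
vanishes at $0$ and is at least $-1$. Beginning with $v=0$, run through
$j=1,\ldots,J$ without resetting $v$. At stage $j$, as long as some $i$
satisfies $|\langle g-G_r(v),\phi_i\rangle|>\varepsilon_j$, choose
$\omega\in\Omega$ with
$\re\langle g-G_r(v),\omega\phi_i\rangle\ge\varepsilon_j/2$, and add the
step $\frac{\varepsilon_j}{2r}\omega\phi_i$ to $v$. By \eqref{eq:smooth},
this lowers $P$ by at least
\[
  \frac{\varepsilon_j^2}{2r}-r\frac{\varepsilon_j^2}{4r^2}
  =\frac{\varepsilon_j^2}{4r}.
\]
Hence every stage ends. Let $v_j$ be the value of $v$ at the end of stage
$j$, and let $\nu_j$ be the total number of steps taken by then, with
$\nu_0=0$. We have $\sum_j\varepsilon_j^2(\nu_j-\nu_{j-1})\le4r$. Since
$\sum_{h\ge j}\varepsilon_h^2\le\frac43\varepsilon_j^2$, it follows that
\begin{equation}\label{eq:budget}
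  \sum_{j=1}^J\varepsilon_j^2(\nu_j+1)\le\frac{16r}{3}+\frac13\le6r.
\end{equation}
By the stopping rule, $I_j=I(v_j,j)$ contains every $i$ with
$|z_i|>3\varepsilon_j$ and no $i$ with $|z_i|\le\varepsilon_j$. The second
property gives
$\sum_j\varepsilon_j^2|I_j|\le\frac43\sum_i|z_i|^2\le\frac43\|g\|_2^2$.
For each $i$, either $|z_i|\le3\varepsilon_J\le3/N$, or there is a $j$ with
$3\varepsilon_j<|z_i|\le6\varepsilon_j$. Therefore \eqref{eq:count} and
\eqref{eq:budget} give
\[
  \sum_{i\in W}|z_i|^2
  \le9+36\sum_{j=1}^J\varepsilon_j^2|W\cap I_j|
  \le9+48\tau e^\lambda\|g\|_2^2+\frac{648r\ell}{\lambda}.
\]
Since $\lambda\le\ell$, homogeneity yields \eqref{eq:greedy}.

On this event, every $f\in\cB(W)$ satisfies
$|\langle g,f\rangle|\le a\|g\|_{r'}+b\|g\|_2$ for all $g\in L^2$, where
$a^2=Cr\ell/\lambda$ and $b^2=C\tau e^\lambda$. The right side is the
support function of the set
\[
  \{f_1+f_2:\|f_1\|_r\le a,\ \|f_2\|_2\le b\},
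\]
which is convex and weakly compact in $L^2$. By the Hahn--Banach theorem,
$f$ belongs to that set. Thus the family
\begin{equation}\label{eq:good}
  \cD=\{U\subset[N]:\text{every }f\in\cB(U)\text{ satisfies
       \eqref{eq:split}}\}
\end{equation}
has $\PP_\tau(\cD)\ge\frac12$. It is closed under taking subsets.

\subsection{Deleting indices}\label{sec:deletion}

Let $\cD$ be any nonempty family of subsets of $[N]$ that is closed under
taking subsets, and put $d(W)=\min\{|T|:W\setminus T\in\cD\}$. For
$0<\rho<\tau<1$ and $\kappa=\tau/\rho$, Talagrand's inequality reads
\begin{equation}\label{eq:deletion}
  \EE_\rho\,\kappa^{d(W)}\le\frac1{\PP_\tau(\cD)}.
\end{equation}
Here is the short proof, by induction on the size of the ground set. The
empty ground set is trivial. Let $\cD_0$ and $\cD_1$ consist of the sets
$U\subset[N-1]$ with $U\in\cD$ and $U\cup\{N\}\in\cD$, respectively.
Since $\cD_1\subset\cD_0$, we may write $\PP_\tau(\cD_0)=a>0$ and
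$\PP_\tau(\cD_1)=ax$ with $0\le x\le1$. Then
$\PP_\tau(\cD)=a(1-\tau+\tau x)$. If $N\in W$, we can either delete $N$ and
move into $\cD_0$, or keep it and move into $\cD_1$. The induction
hypothesis therefore gives
\[
  \PP_\tau(\cD)\,\EE_\rho\,\kappa^{d(W)}
  \le(1-\tau+\tau x)\bigl(1-\rho+\rho\min\{\kappa,x^{-1}\}\bigr),
\]
with $0^{-1}=\infty$. The right side is increasing for
$0\le x\le\kappa^{-1}$ and convex for $\kappa^{-1}\le x\le1$. Its values at
$\kappa^{-1}$ and $1$ are $1-(\tau-\rho)^2$ and $1$. This proves
\eqref{eq:deletion}.

For the family \eqref{eq:good}, Markov's inequality now gives
$\PP_\rho(d(W)>u/\log\kappa)\le2e^{-u}$. This completes the proof of
Lemma~\ref{lem:split}.

\subsection{A finite family of test functions}\label{sec:net}

\begin{proof}[Proof of Lemma~\ref{lem:net}]
Write $G=G_p$. To each of the sums $v=\sum_{j=1}^n\omega_j\phi_{i_j}$,
with $\omega_j\in\Omega$ and $i_j\in[N]$, associate the function
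$G(v)/\|v\|_p$, or the zero function if $v=0$. Let $\cG$ be the resulting
family. Note that $G(v)/\|v\|_p$ is unchanged when $v$ is multiplied by a
positive number.

Fix a nonzero $f=\sum_{i\in T}a_i\phi_i$ with $\sum|a_i|^2\le1$, and put
\[
  D=\sum_{i\in T}\bigl(|\re a_i|+|\operatorname{Im}a_i|\bigr)
  \le\sqrt{2|T|}.
\]
Then $f$ is the mean of a random function with values among the
$D\omega\phi_i$. Take independent copies $Y_1,\ldots,Y_n,Y_1'$ of it. Let
$v=\frac1n\sum_jY_j$, and let $v'$ be the same average with $Y_1'$ in place
of $Y_1$. Symmetry among the $Y_j$, and then the exchange of $Y_1$ with
$Y_1'$, give
\[
  \EE\langle G(v),v-f\rangle
  =\EE\langle G(v),Y_1-Y_1'\rangle
  =\frac n2\,\EE\langle G(v)-G(v'),v-v'\rangle.
\]
Since $\|v-v'\|_p\le2D/n$, the real part is at most
$2pD^2/n\le4p|T|/n$ by \eqref{eq:monotone}. Also
$\EE\|v\|_p^2\ge\|f\|_p^2$ by Jensen's inequality. Hence
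\[
  \EE\bigl(2\re\langle G(v),f\rangle-\|v\|_p^2\bigr)
  =\EE\|v\|_p^2-2\re\EE\langle G(v),v-f\rangle
  \ge\|f\|_p^2-\frac{8p|T|}{n}.
\]
Every realization of $v$ has $G(v)=\|v\|_p\,g$ for some $g\in\cG$, and then
\[
  2\re\langle G(v),f\rangle-\|v\|_p^2
  \le|\langle g,f\rangle|^2
  \le\sum_{i\in T}|\langle g,\phi_i\rangle|^2.
\]
Taking the supremum over $f$ proves the lemma.
\end{proof}

\subsection{An exponential estimate for one test function}

\begin{proof}[Proof of Lemma~\ref{lem:chernoff}]
Let $x\ge\rho^{1/s}$, and put $y=x^{s/2}$ and $R=L\beta y/\alpha$. We claim
that
\begin{equation}\label{eq:scalar}
  \log\bigl(1+\rho e^{Lx/\alpha}\bigr)\le R+2\rho^{\frac1s}y.
\end{equation}
The number $\Delta=(\alpha+\beta y-x)/\alpha$ is nonnegative, because
$x=y^\beta\le\alpha+\beta y$. Moreover
$\rho e^{Lx/\alpha}=e^{R-L\Delta}$, so \eqref{eq:scalar} is equivalent to
\begin{equation}\label{eq:scalar2}
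  \log\bigl(e^{-R}+e^{-L\Delta}\bigr)\le2\rho^{\frac1s}y.
\end{equation}
If $y\ge\frac12$, then $R\ge L/s$, and the left side is at most
$\log(1+\rho^{1/s})\le2\rho^{1/s}y$.

Suppose that $y<\frac12$. Write $y=e^{-z}$, so that $x=e^{-\beta z}$ and
$\log2<z\le L/2$. Since $L\beta\ge30$, we have $R\ge2y$, and hence
$e^{-R}\le1-y$. It is therefore enough to show that $L\Delta\ge z$, which
makes the left side of \eqref{eq:scalar2} nonpositive. When $\beta z\ge2$,
\[
  1-\Delta=e^{-\beta z}\left(1+\beta\frac{1-e^{-\alpha z}}{\alpha}\right)
  \le e^{-\beta z}(1+\beta z)\le3e^{-2}<\frac12,
\]
so $L\Delta\ge L/2\ge z$. When $\beta z<2$,
\[
  \Delta=\int_0^z\beta e^{-\beta\xi}\,\frac{1-e^{-\alpha\xi}}{\alpha}\,d\xi
  \ge\frac{\beta}{e^2}\int_0^z(1-e^{-\xi})\,d\xi
  \ge\frac{\beta z}{4e^2}.
\]
In the last step, the average of $1-e^{-\xi}$ over $[0,z]$ increases with
$z$ and exceeds $\frac14$ at $z=\log2$. As $L\beta\ge30>4e^2$, we again
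obtain $L\Delta\ge z$. This proves \eqref{eq:scalar}.

With $I=\{i:x_i\ge\rho^{1/s}\}$, independence now gives
\[
  \EE_\rho\exp\left(\frac L\alpha\sum_{i\in W\cap I}x_i\right)
  \le\prod_{i\in I}\bigl(1+\rho e^{Lx_i/\alpha}\bigr)
  \le\exp\left(\frac{L\beta k}{\alpha}+2\rho^{\frac1s}k\right).
\]
Apply Markov's inequality, and use $2\alpha/L\le1$.
\end{proof}

\section{Proof of the selection theorem}\label{sec:proof}

We prove Theorem~\ref{thm:general}, and then return to
Theorem~\ref{thm:main} and Corollary~\ref{cor:poly}.

\subsection{Parameters and elementary bounds}

Define $\beta,\alpha,r,\theta$, and $B$ by
\[
  \beta=\frac2s,\qquad\alpha=1-\beta,\qquad
  \frac2r=\frac1p+\frac1q,\qquad\theta=\frac{2\alpha}{1+\alpha},\qquad
  B=p+mN^{-\beta}.
\]
The shift in Theorem~\ref{thm:general} is comparable to $\sqrt B$. Direct
calculation gives
\[
  \frac1p=\frac\beta2+\frac\alpha q=\frac{1-\theta}{2}+\frac\theta r,
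\]
as well as $p\le s$, $p<r\le\min\{q,2p\}$, $\theta\le\min\{1,2\alpha\}$,
and $1-\theta\ge\frac1s$. By H\"older's inequality,
\begin{equation}\label{eq:holder}
  \|h\|_p\le\|h\|_2^\beta\|h\|_q^\alpha,
  \qquad
  \|h\|_p\le\|h\|_2^{1-\theta}\|h\|_r^\theta.
\end{equation}
Every $f\in\cB(T)$ has $\|f\|_2\le1$ and $\|f\|_q\le\sqrt{|T|}$, so
\begin{equation}\label{eq:trivial}
  K_p(T)^2\le|T|^\alpha.
\end{equation}
The map $g\mapsto(\langle g,\phi_i\rangle)_i$ is a contraction from $L^2$
to $\ell^2$ and from $L^{q'}$ to $\ell^\infty$. The Riesz--Thorin theorem
gives the Hausdorff--Young inequality
\begin{equation}\label{eq:HY}
  \sum_{i=1}^N|\langle g,\phi_i\rangle|^s\le\|g\|_{p'}^s.
\end{equation}

If $\log(N/m)<15s$, then
\begin{equation}\label{eq:dense}
  K_p(S)^2\le m^\alpha=mN^{-\beta}\left(\frac Nm\right)^\beta\le e^{30}B,
\end{equation}
and there is nothing to prove. We therefore assume that
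$\log(N/m)\ge15s$ until the end of Subsection~\ref{sec:exceptional}.

Consider a density $\rho$ with
\begin{equation}\label{eq:rho}
  \frac1N\le\rho\le\frac mN,\qquad\text{and put}\qquad L=\log\frac1\rho.
\end{equation}
Then $15s\le L\le\ell$. We shall use the three bounds
\begin{equation}\label{eq:facts}
  \rho^\beta m^\alpha\le B,\qquad
  \frac{\alpha\ell}{L}\le\frac{3B}{p},\qquad
  \left(\frac{p\ell}{L}\right)^\eta\le7B
  \quad\bigl(0\le\eta\le\min\{1,2\alpha\}\bigr).
\end{equation}
The first follows from $\rho\le m/N$. For the second, if
$\alpha\log N\le2L$, then $\alpha\ell/L\le3\le3B/p$. Otherwise
\[
  B\ge\rho N^\alpha\ge N^{\frac\alpha2}\ge\frac\alpha2\log N,
\]
so $\alpha\ell\le3B$, and we use $L\ge p$. The third follows from the
second, since
$(3B/\alpha)^\eta\le3B\alpha^{-2\alpha}\le3e^{2/e}B$.

\subsection{Localizing a large deviation}

\begin{proposition}\label{prop:local}
Let $\rho$ satisfy \eqref{eq:rho}, let $u>0$, and let
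$0<\gamma\le\frac23$. With $\PP_\rho$-probability at least $1-4e^{-u}$, the
following holds. If $|W|\le m$, then there is $T\subset W$ with
\[
  |T|\le\frac{u}{(1-\gamma)L},\qquad
  K_p(W\setminus T)^2\le\frac C\gamma
     \left(B+\rho^{\frac{3\gamma}{2s}}\left(\frac uL\right)^\alpha\right).
\]
\end{proposition}

\begin{proof}
Apply Lemma~\ref{lem:split} twice, with
\[
  (\tau,\lambda)=\left(\rho^\gamma,\frac{\gamma L}{8}\right)
  \qquad\text{and}\qquad
  (\tau,\lambda)=(\rho e^s,s).
\]
Outside an event of probability $4e^{-u}$, we obtain sets $T$ and $T'$ with
$|T|\le u/((1-\gamma)L)$ and $|T'|\le u/s$. Suppose that $|W|\le m$, and
let $f\in\cB(W\setminus T)$. The first application gives
\[
  f=f_1+f_2,\qquad
  \|f_1\|_r^2\le\frac{Cp\ell}{\gamma L},\qquad
  \|f_2\|_2^2\le C\rho^{\frac{7\gamma}{8}}.
\]
Let $f_0$ be the part of the sum defining $f$ that is indexed by $T'$. The
second application, used for $f-f_0\in\cB(W\setminus T')$, gives
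\[
  f=f_0+f_3+f_4,\qquad
  \|f_0\|_q^2\le\frac us,\qquad
  \|f_3\|_r^2\le\frac{Cp\ell}{s},\qquad
  \|f_4\|_2^2\le C\rho e^{2s}.
\]
We also know that $\|f\|_2\le1$ and $\|f\|_q^2\le m$.

For $a,b,c\ge0$, one has $\min\{a,b+c\}\le\min\{a,b\}+\min\{a,c\}$.
Applying this to the two decompositions in turn, we find that, pointwise,
\[
  |f|\le\min\{|f|,|f_1|\}+\min\{|f_2|,|f_0|\}
       +\min\{|f_2|,|f_3|\}+\min\{|f_4|,|f|\}.
\]
Denote the four terms by $h_1,\ldots,h_4$. In each minimum the first entry
is controlled in $L^2$, and the second in $L^r$ or $L^q$. Put
$\sigma=L/s\ge1$, so that $\rho^{1/s}=e^{-\sigma}$. By \eqref{eq:holder}
and \eqref{eq:facts},
\begin{align*}
  \|h_1\|_p^2
  &\le\left(\frac{Cp\ell}{\gamma L}\right)^\theta\le\frac{CB}{\gamma},\\
  \|h_2\|_p^2
  &\le\bigl(C\rho^{\frac{7\gamma}{8}}\bigr)^\beta
       \left(\frac us\right)^\alpha
   \le C\sigma e^{-\frac{7\gamma\sigma}{4}}\left(\frac uL\right)^\alpha
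   \le\frac C\gamma\,\rho^{\frac{3\gamma}{2s}}\left(\frac uL\right)^\alpha,\\
  \|h_3\|_p^2
  &\le\bigl(C\rho^{\frac{7\gamma}{8}}\bigr)^{1-\theta}
       \left(\frac{Cp\ell}{s}\right)^\theta
   \le C\sigma e^{-\frac{7\gamma\sigma}{8}}
       \left(\frac{p\ell}{L}\right)^\theta
   \le\frac{CB}{\gamma},\\
  \|h_4\|_p^2
  &\le\bigl(C\rho e^{2s}\bigr)^\beta m^\alpha\le CB.
\end{align*}
In the second and third lines we used
$\sigma e^{-\gamma\sigma/4}\le4/\gamma$, and in the third we also used
$1-\theta\ge\frac1s$. The triangle inequality finishes the proof.
\end{proof}

\subsection{Returning to exact cardinality}

The natural density to use is that of the remaining indices after $k$ of
them have been placed in $S$.

\begin{lemma}\label{lem:transfer}
Let $1\le k<m$, and put
\begin{equation}\label{eq:choice}
  \rho=\frac{m-k}{N-k},\qquad L=\log\frac1\rho,\qquad u=kL+2\ell.
\end{equation}
Then $\rho$ satisfies \eqref{eq:rho}. If a family $\cE$ of $m$-element sets
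has $\PP_\rho(W\in\cE)\le5e^{-u}$, then $\PP(S\in\cE)\le\pi_k$.
\end{lemma}

\begin{proof}
The first assertion is immediate. The binomial distribution with parameters
$N-k$ and $\rho$ has its largest mass at $m-k$. Since
$\binom{N-k}{m-k}=\pi_k\binom Nm$, this gives
\[
  \pi_k\binom Nm\rho^{m-k}(1-\rho)^{N-m}\ge\frac1{N+1}.
\]
Consequently, using $e^{-u}=\rho^k(eN)^{-2}$,
\[
  \PP(S\in\cE)
  =\frac{\PP_\rho(W\in\cE)}{\binom Nm\rho^m(1-\rho)^{N-m}}
  \le(N+1)\pi_k\rho^{-k}\cdot5e^{-u}
  =\frac{5(N+1)}{e^2N^2}\pi_k\le\pi_k.\qedhere
\]
\end{proof}

\subsection{The exceptional indices}\label{sec:exceptional}

\begin{proof}[Proof of Theorem~\ref{thm:general}]
Let $k_0=\lceil(7B)^{1/\alpha}\rceil$, so that $k_0^\alpha\le8B$.
Replacing $k$ by $\max\{k,k_0\}$ increases $k^{\alpha/2}$ by at most
$\sqrt{8B}$. If this maximum is at least $m$, the theorem follows from
\eqref{eq:trivial}. Otherwise the replacement does not increase $\pi_k$.
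We may thus assume that $k_0\le k<m$.

Choose $\rho,L,u$ as in \eqref{eq:choice}, and put $t=k^{\alpha/2}$. By
\eqref{eq:facts} with $\eta=\alpha$, we have
$k^\alpha\ge7B\ge(\ell/L)^\alpha$. Together with the first bound in
\eqref{eq:facts}, this shows that
\begin{equation}\label{eq:final-facts}
  u\le3kL,\qquad\sqrt B\le t,\qquad\rho^{\frac1s}t^2\le t\sqrt B.
\end{equation}

Apply Proposition~\ref{prop:local} with $\gamma=\frac23$. Outside an event
of $\PP_\rho$-probability $4e^{-u}$, if $|W|=m$, there is $T\subset W$ with
\begin{equation}\label{eq:step-one}
  |T|\le9k,\qquad
  K_p(W\setminus T)^2\le C\bigl(B+\rho^{\frac1s}t^2\bigr)\le Ct\sqrt B.
\end{equation}

To estimate $K_p(T)$, take the family $\cG$ of Lemma~\ref{lem:net} with
\[
  n=\left\lceil\frac{pk}{t\sqrt B}\right\rceil.
\]
For $g\in\cG$, put $x_i(g)=k^\beta|\langle g,\phi_i\rangle|^2$. Then
$\sum_ix_i(g)^{s/2}\le k$ by \eqref{eq:HY}. Apply Lemma~\ref{lem:chernoff}
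to each $g$ with
\[
  w=u+n\log(4N)\le kL+4n\ell.
\]
By the union bound and \eqref{eq:facts}, outside an event of probability
$e^{-u}$, every $g\in\cG$ satisfies
\[
  \sum_{i\in W,\ x_i(g)\ge\rho^{1/s}}x_i(g)
  \le k+\frac{4n\alpha\ell}{L}+\rho^{\frac1s}k
  \le k+\frac{12nB}{p}+\rho^{\frac1s}k.
\]
This event does not refer to $T$. The indices of $T$ that are omitted from
the sum contribute at most $9k\rho^{1/s}$. Dividing by $k^\beta$ and using
Lemma~\ref{lem:net}, we obtain
\[
  K_p(T)^2\le t^2+\frac{12nB}{pk^\beta}+10\rho^{\frac1s}t^2+\frac{72pk}{n}.
\]
By the choice of $n$, the second term is at most
$12t\sqrt B+6B\le18t\sqrt B$, and the last is at most $72t\sqrt B$. With
\eqref{eq:final-facts}, this gives
\begin{equation}\label{eq:step-two}
  K_p(T)^2\le t^2+100t\sqrt B.
\end{equation}

Combining \eqref{eq:step-one} and \eqref{eq:step-two} by \eqref{eq:dual}
yields $K_p(W)^2\le t^2+Ct\sqrt B$, and hence $K_p(W)\le t+C\sqrt B$. The
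$m$-element sets violating this bound have total $\PP_\rho$-probability at
most $5e^{-u}$. Lemma~\ref{lem:transfer} completes the proof.
\end{proof}

\begin{remark}
The size bound in \eqref{eq:step-one} is what makes Lemma~\ref{lem:net}
useful. The approximation error for $T$ is of order $pk/n$, and the union
bound over $\cG$ costs a term of order $nB/(pk^\beta)$. Their geometric
mean is $t\sqrt B$, which becomes a shift independent of $k$ after taking
the square root.
\end{remark}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
The upper bound is Theorem~\ref{thm:general} with $q=\infty$. For the
converse, let $X=\mathbb Z/kN\mathbb Z$ with the uniform measure. Choose
$N$ distinct characters that include the $k$ functions
$e^{2\pi\mathrm i jx/k}$, $0\le j<k$. The sum of these $k$ functions,
divided by $\sqrt k$, equals $\sqrt k$ on a set of measure $\frac1k$ and
vanishes elsewhere. Its $L^p$ norm is $k^{\frac12-\frac1p}$, and $S$
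contains all $k$ indices with probability $\pi_k$.
\end{proof}

\subsection{Proof of the polynomial probability bound}

We first record a lower bound valid for every $m$-element set $T$, provided
that $|\phi_i|=1$ everywhere:
\begin{equation}\label{eq:sqrtp}
  K_p(T)\ge\frac1{15}\sqrt{\min\{p,m\}}.
\end{equation}
Choose $d=\min\{\lfloor p\rfloor,m\}$ indices of $T$, and cut the unit
circle into six equal arcs. By the pigeonhole principle, there is a set $E$
of measure at least $6^{-d}$ on which each of the $d$ functions stays in a
single arc. After multiplication by a unimodular constant, each has real
part at least $\frac12$ on $E$. Their normalized sum shows that
$K_p(T)\ge\frac12\sqrt d\,6^{-d/p}\ge\sqrt d/12$. Since
$d\ge\frac23\min\{p,m\}$, this proves \eqref{eq:sqrtp}.

\begin{proof}[Proof of Corollary~\ref{cor:poly}]
Here $\beta=\frac2p$, $\alpha=1-\beta$, and $mN^{-\beta}\le2$. Put
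$L=\log(N/m)$. If $L<1$, then $K_p(S)^2\le m^\alpha\le2e$. If
$A/\alpha\ge m$, then $K_p(S)\le(A/\alpha)^{\alpha/2}$. In the remaining
case, apply \eqref{eq:tail} with $t^{2/\alpha}=A\log N/L$, so that its
right side is $N^{-A}$. Since $m\le N^\beta+1$, we have
$\alpha\log N\le L+N^{-\beta}$. Therefore
\[
  t^{\frac2\alpha}\le\frac A\alpha\bigl(1+N^{-\beta}\bigr)
  \le\frac A\alpha+2,
  \qquad\text{and}\qquad
  t\le\left(\frac A\alpha\right)^{\frac\alpha2}+\sqrt2.
\]
This proves the upper bound.

The lower bound $\sqrt p/15$ follows from \eqref{eq:sqrtp} for large $N$.
For the other lower bound, we may assume that $A/\alpha>1$. Let $k$ be the
largest integer strictly below $A/\alpha$. For large $N$, we have $k\le m$
and $\pi_k\ge e^{-k}N^{-\alpha k}>N^{-A}$. By \eqref{eq:converse},
$C_{p,A}\ge k^{\alpha/2}\ge(A/\alpha)^{\alpha/2}-1$.
\end{proof}

\section{Complements}

\subsection{Fourier selection for all exponents at once}\label{sec:fourier}

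By the trigonometric system we mean $\phi_j(x)=e^{2\pi\mathrm i jx}$,
$j\in[N]$, on $\mathbb R/\mathbb Z$. If $T\subset[n]$, all the functions
indexed by $T$ have real part at least $\frac12$ for $|x|\le\frac1{6n}$.
This gives the familiar bound
\begin{equation}\label{eq:origin}
  K_p(T)\ge\frac12\sqrt{|T|}\,(3n)^{-\frac1p}
  \ge\frac14\sqrt{|T|}\,n^{-\frac1p}.
\end{equation}

\begin{corollary}\label{cor:fourier}
Let $N\ge2$, $1\le m\le N$, and $A\ge1$, and put
\[
  M_p=\sqrt{\min\{p,m\}}+\sqrt m\,N^{-\frac1p}.
\]
For every bounded orthogonal system, with probability at least $1-N^{-A}$,
\[
  K_p(S)\le C\sqrt A\,M_p\qquad\text{simultaneously for all }2<p<\infty.
\]
For the trigonometric system, every $m$-element set $T$ satisfies
$K_p(T)\ge M_p/19$ for all $p>2$.
\end{corollary}

\begin{proof}
The lower bound follows from \eqref{eq:sqrtp} and \eqref{eq:origin}. For
the upper bound, first fix $p$. We claim that
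\begin{equation}\label{eq:one-p}
  \PP\left(K_p(S)>C\sqrt A\bigl(\sqrt p+\sqrt m\,N^{-\frac1p}\bigr)\right)
  \le N^{-2A}.
\end{equation}
If $L=\log(N/m)<15p$, this follows from \eqref{eq:dense}. Otherwise apply
\eqref{eq:tail} with $t^{2/\alpha}=2A\ell/L$, and note that $t^2\le14AB$ by
\eqref{eq:facts}.

Now let $n=\lceil\log N\rceil$, and use \eqref{eq:one-p} for the exponents
$p_j=2n/j$, $1\le j<n$. The total failure probability is at most
$N^{1-2A}\le N^{-A}$. If $2<p\le2n$, take $j=\lfloor2n/p\rfloor$. Then
$p\le p_j\le2p$ and $N^{-1/p_j}\le\sqrt e\,N^{-1/p}$, while
$K_p(S)\le K_{p_j}(S)$. If $p>2n$, then
$K_p(S)\le\sqrt m\le\sqrt{em}\,N^{-1/p}$. Finally, the bound
$K_p(S)\le\sqrt m$ allows us to replace $p$ by $\min\{p,m\}$ under the
square root.
\end{proof}

\subsection{Sharpness under \texorpdfstring{$L^q$}{Lq} normalization}
\label{sec:lq}

For orthogonal systems bounded in $L^q$, the cardinality $N^{\frac2s}$ is
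known to be the correct one. The history, involving Agaev, Gaposhkin, and
Talagrand, is given in \cite[Section 4.2]{BIK}, where polynomial failure
bounds are proved with a constant depending on $p$, $q$, and the failure
exponent. At this cardinality the shift in Theorem~\ref{thm:general} is
$O(\sqrt p)$, uniformly in $q$.

Within the class of Bessel systems, that theorem is sharp in the same sense
as Theorem~\ref{thm:main}. Take a set $E\subset[0,1]$ of measure
$\varepsilon$, where $k\varepsilon^{1-2/q}=1$, and put
\[
  \phi_1=\cdots=\phi_k=\varepsilon^{-\frac1q}1_E,
  \qquad\phi_{k+1}=\cdots=\phi_N=0.
\]
This is a Bessel system with $\|\phi_i\|_q\le1$, and
\[
  K_p(T)=\sqrt{|T\cap[k]|}\;\varepsilon^{\frac1p-\frac1q}
        =\sqrt{|T\cap[k]|}\;k^{-\frac1s}.
\]
Hence $K_p(S)=k^{\frac12-\frac1s}$ with probability $\pi_k$. The same
construction with $N$ in place of $k$ gives $K_p(T)=\sqrt m\,N^{-\frac1s}$
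for every $m$-element set. The term $\sqrt p$ is needed for $m\ge p$ by
\eqref{eq:sqrtp}.

\subsection{The upper tail of a given system}

The converse in Theorem~\ref{thm:main} concerns the worst system. For a
given system, put
\[
  \Gamma_k=\max_{|T|=k}K_p(T).
\]
Proposition~\ref{prop:local} compares the upper quantiles of $K_p(S)$ with
these deterministic quantities.

\begin{theorem}\label{thm:individual}
Let $p>2$ and $0<\varepsilon\le1$. There are positive constants $c'$ and
$C'$, depending only on $p$ and $\varepsilon$, such that for every bounded
orthogonal system, with $m=\lceil N^{\frac2p}\rceil$ and $1\le k\le m$,
\[
  \PP\left(K_p(S)^2>(1+\varepsilon)\Gamma_k^2
       +C'\bigl(1+N^{-c'}k^{1-\frac2p}\bigr)\right)
  \le\pi_k\le\PP\bigl(K_p(S)\ge\Gamma_k\bigr).
\]
\end{theorem}

\begin{proof}
The second inequality holds because $S$ contains a given maximizing set
with probability $\pi_k$. For the first, note that $B\le p+2$. The case
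$k=m$ is trivial, and the case $\log(N/m)<15p$ follows from
\eqref{eq:dense}. Otherwise use the parameters \eqref{eq:choice}, and apply
Proposition~\ref{prop:local} with $\gamma=\varepsilon/(1+\varepsilon)$.
Here $\ell/L\le6/\alpha$ by \eqref{eq:facts}, and $\rho\le2N^{-\alpha}$.
By Lemma~\ref{lem:transfer}, with probability at least $1-\pi_k$ there is
$T\subset S$ with
\[
  |T|\le(1+\varepsilon)k+\frac{24}{\alpha},\qquad
  K_p(S\setminus T)^2\le C'\bigl(1+N^{-c'}k^\alpha\bigr).
\]
Averaging the sum in \eqref{eq:dual} over the $k$-element subsets of $T$
shows that $K_p(T)^2\le\max\{1,|T|/k\}\,\Gamma_k^2$. Since
$\Gamma_k^2\le k$, this is at most $(1+\varepsilon)\Gamma_k^2+24/\alpha$.
Add the two bounds using \eqref{eq:dual}, and enlarge $C'$.
\end{proof}

For the trigonometric system, \eqref{eq:origin} gives
$\Gamma_k\ge\frac14k^{\frac12-\frac1p}$. For fixed $p$, the level exceeded
by $K_p(S)$ with probability $\pi_k$ is therefore $(1+o(1))\Gamma_k$ as
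$k\to\infty$, uniformly in all $N$ for which $k\le m$. Taking $k$ large but
fixed also shows that, for this system, no constant independent of $N$ can
give a failure probability that decays faster than every power of $N$.

\begin{thebibliography}{99}

\bibitem{Bourgain}
J. Bourgain, \emph{Bounded orthogonal systems and the $\Lambda(p)$-set
problem}, Acta Math. \textbf{162} (1989), 227--245.

\bibitem{BIK}
W. Burstein, A. Iosevich, and B. Krause, \emph{Bourgain's $\Lambda(p)$
selection theorem: a greedy proof with polynomial failure bounds},
arXiv:2609.12566 (2026).

\bibitem{BIK2}
W. Burstein, A. Iosevich, and B. Krause, \emph{Fourier ratio and restricted
isometry via entropic descent}, arXiv:2609.22568 (2026).

\bibitem{BIK3}
W. Burstein, A. Iosevich, and B. Krause, \emph{A hierarchical
online-compression approach to proportional subsets of bounded orthonormal
systems}, arXiv:2610.39025 (2026).

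\bibitem{HMS}
M. Harel, F. Mousset, and W. Samotij, \emph{Upper tails via high moments
and entropic stability}, Duke Math. J. \textbf{171} (2022), 2089--2192.

\bibitem{JR}
S. Janson and A. Ruci\'nski, \emph{The deletion method for upper tail
estimates}, Combinatorica \textbf{24} (2004), 615--640.

\bibitem{JLOV}
H. Jung, B. Langowski, A. Ortiz, and T. Vu, \emph{Expository article:
``Bounded orthogonal systems and the $\Lambda(p)$-set problem'' by Jean
Bourgain}, arXiv:2504.18533 (2025).

\bibitem{Pisier}
G. Pisier, \emph{Remarques sur un r\'esultat non publi\'e de B. Maurey},
S\'eminaire d'Analyse Fonctionnelle 1980--1981, Expos\'e V, \'Ecole
Polytechnique, Palaiseau, 1981.

\bibitem{Rudin}
W. Rudin, \emph{Trigonometric series with gaps}, J. Math. Mech. \textbf{9}
(1960), 203--227.

\bibitem{TalagrandConc}
M. Talagrand, \emph{Concentration of measure and isoperimetric inequalities
in product spaces}, Publ. Math. Inst. Hautes \'Etudes Sci. \textbf{81}
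(1995), 73--205.

\bibitem{Talagrand}
M. Talagrand, \emph{Sections of smooth convex bodies via majorizing
measures}, Acta Math. \textbf{175} (1995), 273--300.

\bibitem{TalagrandBook}
M. Talagrand, \emph{Upper and Lower Bounds for Stochastic Processes:
Decomposition Theorems}, 2nd ed., Springer, 2021.

\end{thebibliography}

\end{document}
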